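\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Coro}{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill $\square$\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\etamax}{\eta^\star}
\newcommand{\etamin}{\eta_\star}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Sharp uniqueness criteria for backward stochastic differential equations with singular terminal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
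We determine which blow-up rates guarantee uniqueness for the BSDE with generator $f(y)/\eta_t+\lambda_t$ and terminal value $+\infty$, when $\eta$, $1/\eta$ and $\lambda$ are merely bounded. The answer is a necessary and sufficient integral test: one for monotone $f$, another for concave $f$. As a consequence, three of the five extra hypotheses in the uniqueness and expansion theorem of Graewe and Popier can be removed, and neither of the remaining two can then be omitted. For $f(y)=-(1+y)\log^q(1+y)$, uniqueness holds for all $\eta$ with values in $[\etamin,\etamax]$ if and only if $\etamax\le q\etamin$.
\end{abstract}

\section{Introduction}

The subject of this paper is the {\it uniqueness} and the {\it asymptotic behaviour} of non-negative solutions of the backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:BSDE}
-dY_t=\Big(\frac{f(Y_t)}{\eta_t}+\lambda_t\Big)dt-Z_t\,dW_t,\qquad \lim_{t\to T}Y_t=+\infty .
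\end{equation}
Here $W$ is a $d$-dimensional Brownian motion and $(\cF_t)$ is its augmented filtration.

Singular terminal values were introduced in \cite{P06}. For $f(y)=-y|y|^q$, the solution gives the value function and the optimal strategy of a portfolio liquidation problem, in which $\eta$ describes the price impact and $\lambda$ the risk of the open position \cite{AJK,KP}. Penalization of the terminal value yields a minimal solution, but does not tell whether there are others. In the power case, uniqueness was proved in \cite{GHS,HX} by means of the control problem.

\medskip
General nonlinearities were treated by Graewe and Popier \cite{GP}, whose standing assumptions we keep.
\begin{itemize}
\item[\bf(A1)] {\it $\eta$ and $\lambda$ are progressively measurable, with $\etamin\le\eta\le\etamax$ and $0\le\lambda\le\|\lambda\|$ for some constants $0<\etamin<\etamax$ and $\|\lambda\|$.}
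\item[\bf(A2)] {\it $f\in C^1(\bR)$ is non-increasing and $f(0)=0$.}
\item[\bf(A3)] {\it $G(y)=\int_y^\infty dr/|f(r)|$ is finite for every $y>0$.}
\end{itemize}
We call $f$ {\it admissible} if (A2) and (A3) hold. Then $\phi=G^{-1}$ is a decreasing convex $C^2$ bijection of $(0,\infty)$, and $\phi'=f\circ\phi$. Theorem 1 of \cite{GP} states that \eqref{eq:BSDE} has a unique solution and that
\begin{equation}\label{eq:expansion}
Y_t=\phi(A_t)-\phi'(A_t)H_t,\qquad A_t=\bE\Big[\int_t^T\frac{dr}{\eta_r}\,\Big|\,\cF_t\Big],
\end{equation}
where $H$ solves a BSDE with singular generator in the sense of \cite{JR}. It requires five further hypotheses. Three of them are:
\begin{itemize}
\item[\bf(C1)] {\it $f$ is concave and $C^2$ on $(0,\infty)$.}
\item[\bf(C2)] {\it $G^{-\delta}$ is convex near $+\infty$ for some $\delta>0$.}
\item[\bf(H)] {\it $1/\eta$ is an It\^o process with bounded drift and bounded diffusion coefficient.}
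\end{itemize}
The other two, (C3) and (C4), concern the behaviour of $f$ at infinity. Uniqueness is left open in \cite{GP} for non-concave $f$, for irregular $\eta$, and for the example $f(y)=-(1+y)\log^q(1+y)$. The recent expansion of Ackermann, Kruse and Popier \cite{AKP} also assumes concavity and (H). We know of no uniqueness result for general $f$ without these two hypotheses.

\medskip
For deterministic coefficients, (A1)--(A3) are enough for uniqueness, and one may hope that this is always so. {\it It is not}, and our main result (Theorem \ref{thm:main}) identifies what must be added. Uniqueness holds for all $(\eta,\lambda)$ and for all admissible functions with the same blow-up rate as $f$ if and only if
\begin{equation}\label{T0}
\int_0^1\exp\big(c\,x\phi'(x)\big)\,\frac{dx}{x}=+\infty\quad\text{for every }c>0.\tag{T0}
\end{equation}
Among concave functions, the necessary and sufficient condition is
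\begin{equation}\label{T1}
\int_0^1\exp\Big(c\,x\frac{\phi'(x)}{\phi(x)}\Big)\,\frac{dx}{x}=+\infty\quad\text{for every }c>0.\tag{T1}
\end{equation}
The critical sizes of $|f(y)|$ are $\exp(My/\log y)$ and $y^{1+M/\log\log y}$ respectively. Condition \eqref{T1} is weaker than (C2), and we obtain \eqref{eq:expansion} without (C3), (C4) or (H) (Theorem \ref{thm:H}).

We then examine two more special situations. For a fixed regular $f$, Theorem \ref{thm:ratio} gives the exact range of ratios $\etamax/\etamin$ for which uniqueness holds. Under (H), Theorem \ref{thm:ito} replaces all of (C1)--(C4) by $\int^\infty y\,dy/|f(y)|<\infty$, which is optimal in the scale of powers up to the endpoint. It also shows that (C1) and (H) alone do not imply uniqueness, so that the uniqueness statement recalled in the introduction of \cite{AKP} needs a growth condition.

Some related ideas come from semilinear PDEs. For convex absorption, an argument of Marcus and V\'eron \cite{MV} gives uniqueness when the maximal and minimal solutions have a bounded ratio. Our Lemma \ref{lem:gain} has a similar purpose, but needs neither convexity nor a bounded ratio. Non-uniqueness for the heat equation with absorption $u\log^q(1+u)$, caused by growth at spatial infinity, is studied in \cite{NV,SV}.

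\medskip
Section \ref{sec:prelim} contains a priori estimates and two tools for constructing solutions. Theorems \ref{thm:main} and \ref{thm:H} are stated and proved in Section \ref{sec:main}, and Theorems \ref{thm:ratio} and \ref{thm:ito} in Section \ref{sec:ext}. An ODE lemma is postponed to the appendix. The letter $C$ denotes a positive constant whose value may change, and $u\asymp v$ means $v/C\le u\le Cv$.

\section{BSDEs with singular terminal condition}\label{sec:prelim}

Conditions (A1)--(A3) are always in force. We write
$$g=-f,\quad \gamma=\frac1\eta,\quad a=\frac1{\etamax},\quad b=\frac1{\etamin},\quad\theta=\frac ab,\quad s=T-t,\quad \bE_t=\bE[\,\cdot\,|\cF_t].$$
Thus $a\le\gamma\le b$, and \eqref{eq:BSDE} says that $Y$ has drift $\gamma g(Y)-\lambda$. Moreover $as\le A_t\le bs$ and $-dA_t=\gamma_tdt+Z^A_tdW_t$ for a square integrable $Z^A$. The notion of solution is that of \cite{GP}.

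\begin{Def}\label{def:sol}
A solution of \eqref{eq:BSDE} is a progressively measurable pair $(Y,Z)$ which follows the dynamics \eqref{eq:BSDE} on $[0,T)$, with $Y\ge0$ and $Y_t\to+\infty$ a.s.\ as $t\to T$, and such that for some $p>1$ and all $t<T$, both $\sup_{[0,t]}Y$ and $(\int_0^t|Z_r|^2dr)^{1/2}$ belong to $L^p$.
\end{Def}

Under (A1)--(A3) a solution exists \cite[Proposition 1]{GP}. Since $Y$ determines $Z$, we mention only $Y$.

A non-negative It\^o process $X$ is a {\it subsolution} if its drift is at least $\gamma g(X)-\lambda$, and a {\it supersolution} if its drift is at most this quantity. For a subsolution $X$ and a supersolution $X'$ on $[t_0,t_1)$, Tanaka's formula shows that $(X-X')^+$ is a local submartingale. This gives the {\it comparison principle}: if $\sup X$ is integrable and $(X-X')^+$ tends to $0$ at $t_1$, then $X\le X'$.

The following bounds are essentially those of \cite[Lemmas 1 and 2]{GP}. The shift of the singularity comes from \cite{GHS}.

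\begin{Lem}\label{lem:apriori}
Every solution satisfies
\begin{equation}\label{eq:apriori}
\phi(bs)\le\phi(A_t)\le Y_t\le\phi(as)+\|\lambda\|s .
\end{equation}
In Definition \ref{def:sol}, the integrability condition can be replaced by $\sup_{[0,t]}Y\in L^1$ for all $t<T$.
\end{Lem}
\begin{proof}
By convexity, $\phi(A+\eps)$ is a bounded subsolution, so it lies below $Y$. For $t_1<T$, the function $\phi(a(t_1-t))+\|\lambda\|(t_1-t)$ is a supersolution which explodes at $t_1$, so it lies above $Y$. Let $\eps\to0$ and $t_1\to T$. Only the integrability of $\sup_{[0,t_1]}Y$ was used. By \eqref{eq:apriori}, $Y$ and its martingale part are bounded on each $[0,t]$, which gives the last assertion.
\end{proof}

Next we show that an integrable error in the drift can be corrected.

\begin{Lem}\label{lem:correct}
Let $X\ge0$ be an It\^o process on $[t_0,T)$, bounded on each $[t_0,t]$ with $t<T$, and tending to $+\infty$ at $T$. Suppose that its drift is $\gamma g(X)-\lambda+e$, with $\bE\int_{t_0}^T|e_r|dr<\infty$. Then \eqref{eq:BSDE} has a solution $Y$ such that
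$$|Y_t-X_t|\le\bE_t\int_t^T|e_r|\,dr,\qquad t_0\le t<T.$$
\end{Lem}
\begin{proof}
Let $t_n\uparrow T$. Let $Y^n$ be the bounded non-negative solution of the monotone BSDE on $[0,t_n]$ with terminal value $X_{t_n}$ (see \cite[Section 5.3]{PR}). Tanaka's formula gives $|Y^n_t-X_t|\le\bE_t\int_t^{T}|e_r|dr$ on $[t_0,t_n]$. It also gives, for $m>n$ and $t\le t_n$,
$$|Y^m_t-Y^n_t|\le\bE_t|Y^m_{t_n}-X_{t_n}|\le\bE_t\int_{t_n}^T|e_r|\,dr .$$
By Doob's inequality, $Y^n$ converges in probability, locally uniformly on $[0,T)$, to a continuous process $Y$. As in Lemma \ref{lem:apriori}, $Y^n_t\le\phi(a(t_n-t))+\|\lambda\|T$. By dominated convergence, $Y-\int_0^\cdot(\gamma g(Y)-\lambda)dr$ is a martingale on $[0,T)$. Finally, $\bE_t\int_t^T|e_r|dr$ is a non-negative supermartingale whose mean tends to $0$. It therefore tends to $0$ a.s., and $Y_t\to+\infty$.
\end{proof}

\begin{Coro}\label{cor:lambda}
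For given $f$ and $\eta$, uniqueness for \eqref{eq:BSDE} does not depend on $\lambda$.
\end{Coro}
\begin{proof}
By Lemma \ref{lem:correct}, every solution for $\lambda$ is within $Cs$ of a solution for $\lambda'$. If the latter is unique and $Y,Y'$ are solutions for $\lambda$, the submartingale $|Y-Y'|$ is bounded by $2Cs$, hence is zero.
\end{proof}

We therefore take $\lambda=0$ in all proofs of uniqueness and non-uniqueness.

A BSDE driven by a single jump reduces to an ODE before the jump (see e.g.\ \cite{KL} for such decompositions). Our last tool transfers this reduction to the Brownian filtration.

\begin{Lem}\label{lem:jump}
Let $a>0$, let $\zeta:[0,T]\to[0,\infty)$ and $\mu:[t_0,T)\to[0,\infty)$ be continuous, and put $\ell(t)=\phi\big(\int_0^{T-t}(a+\zeta(r))dr\big)$. Assume that the ODE
\begin{equation}\label{eq:jumpODE}
\dot y=a\,g(y)+\mu(t)\,(y-\ell(t))
\end{equation}
has two distinct solutions on $[t_0,T)$, both at least $\ell$. Then there is a stopping time $\tau\le T$ such that \eqref{eq:BSDE} with $\gamma_t=a+\zeta(t-\tau)\one_{t\ge\tau}$ has at least two solutions.
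\end{Lem}
\begin{proof}
Let $y$ be either of the two solutions, and let $5\eps>0$ be the distance between their values at $t_0$. Given a grid $t_0<t_1<\dots\uparrow T$, define on $[t_{n-1},t_n)$
$$p(t)=\exp\Big(-\int_{t_{n-1}}^t\mu(r)dr\Big),\qquad\bar y=\ell+p\,(y-\ell),$$
and put $p_n=p(t_n-)$. Between grid points, $\dot{\bar y}=(1-p)\dot\ell+p\,ag(y)$. On a compact subinterval of $[t_0,T)$, $p$ tends uniformly to $1$ with the mesh. So we can choose the grid such that $\int_{t_0}^T|\dot{\bar y}-ag(\bar y)|dt\le\eps$ for both solutions.

Take $t_n'\in(t_{n-1},t_n)$ and an event $E_n$ of probability $p_n$ which depends only on $W_{t_n}-W_{t_n'}$. Let $\tau$ be the first $t_n$ for which $E_n$ fails, and $\tau=T$ if there is none. Set $\bar X_t=\bar y(t)$ for $t<\tau$ and $\bar X_t=\phi(\int_t^T\gamma_rdr)$ for $t\ge\tau$. This process is adapted, and its jump at $t_n$ is
$$J_n=\one_{\tau>t_{n-1}}\,(\one_{E_n}-p_n)\,(y-\ell)(t_n),\qquad\text{so that}\quad\bE_{t_n'}J_n=0 .$$
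Let $X_t=\bar X_t+\bE_tJ_n$ on $[t_n',t_n)$, and $X=\bar X$ elsewhere. Then $X$ is a continuous It\^o process. On $[t_n',t_n)$, before $\tau$, it is at least $\bar y(t)-p_n(y-\ell)(t_n)$, which tends to $\ell(t_n)$ as $t\uparrow t_n$. Its drift error on this interval is bounded independently of $t_n'$. Hence, if each $t_n'$ is close enough to $t_n$, Lemma \ref{lem:correct} applies to $X$ with $\int_{t_0}^T|e_r|dr\le2\eps$, for both choices of $y$. It gives two solutions of \eqref{eq:BSDE} whose values at $t_0$ differ by at least $\eps$.
\end{proof}

\section{Uniqueness and asymptotic behaviour: the main result}\label{sec:main}

We say that $f$ has the {\it uniqueness property} if \eqref{eq:BSDE} has exactly one solution for every $(\eta,\lambda)$ satisfying (A1), whatever the constants. Two admissible functions $f$ and $\wt f$ have {\it the same blow-up rate} if $\wt G\asymp G$ near $+\infty$. This means that $\phi(Cx)\le\wt\phi(x)\le\phi(x/C)$ near $0$, and it holds in particular if $|\wt f|\asymp|f|$ near $+\infty$. In place of concavity we use a weaker condition:
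\begin{itemize}
\item[\bf(S)] {\it $|f(y)|/y$ is non-decreasing near $+\infty$.}
\end{itemize}

\begin{Thm}\label{thm:main}
Let $f$ be admissible.
\begin{enumerate}
\item Condition \eqref{T0} holds if and only if every admissible function with the same blow-up rate as $f$ has the uniqueness property.
\item If $f$ satisfies {\rm(S)}, the following assertions are equivalent.
\begin{enumerate}
\item Condition \eqref{T1} holds.
\item Every admissible function which satisfies {\rm(S)} and has the same blow-up rate as $f$ has the uniqueness property.
\item Every concave admissible function with the same blow-up rate as $f$ has the uniqueness property.
\end{enumerate}
\end{enumerate}
In particular, \eqref{eq:BSDE} has a unique solution under \eqref{T0}, and also under {\rm(S)} and \eqref{T1}.
\end{Thm}

Under (C1), It\^o's formula shows that a process $Y\ge\phi(A)$ follows the dynamics \eqref{eq:BSDE} on $[0,T)$ if and only if the process $H$ defined by \eqref{eq:expansion} satisfies $-dH_t=F^H(t,H_t,Z^H_t)dt-Z^H_tdW_t$ there. Here $F^H$ is the generator of \cite{GP}: with $\phi$ and its derivatives evaluated at $A_t$,
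\begin{align*}
F^H(t,w,z)=\frac1{|\phi'|}\Big[&\gamma_t\big(f(\phi-\phi'w)-f(\phi)+\phi''w\big)\one_{w\ge0}+\lambda_t\\
&+\tfrac12(\phi''-\phi'''w)|Z^A_t|^2+\phi''Z^A_t\cdot z\Big].
\end{align*}

\begin{Thm}\label{thm:H}
Assume {\rm(A1)--(A3)}, {\rm(C1)} and {\rm(C2)}. Then \eqref{eq:BSDE} has a unique solution. It is given by \eqref{eq:expansion}, where $(H,Z^H)$ is the unique solution with $H\ge0$ of
\begin{equation}\label{eq:H}
H_t=\int_t^TF^H(r,H_r,Z^H_r)dr-\int_t^TZ^H_rdW_r
\end{equation}
such that $\int_0^T|F^H(r,H_r,Z^H_r)|dr$ and $(\int_0^T|Z^H_r|^2dr)^{1/2}$ are integrable. Moreover $H_t\le C(T-t)$.
\end{Thm}

In \cite{GP} the sign of $H$ is deduced from (H). Here it is part of the uniqueness class, as the sign of $Y$ is in Definition \ref{def:sol}.

We treat the two tests together. Let $\iota=0$ and $\Phi=\phi$ in the first part of Theorem \ref{thm:main}, and $\iota=1$ and $\Phi=\log\phi$ in the second. Put
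$$h(y)=\frac{g(y)}{y^\iota},\qquad k(x)=-x\Phi'(x)=x\,h(\phi(x)).$$
In both cases $h$ is non-decreasing on some $[y_\star,\infty)$ with $y_\star>0$, so $\Phi$ is convex near $0$. The test reads
\begin{equation}\label{eq:test}
\int_0^1e^{-ck(x)}\,\frac{dx}x=+\infty\quad\text{for every }c>0 .
\end{equation}

\subsection{Examples}\label{ssec:ex}

With $N=\log(1/x)$, Jensen's inequality gives
$$\int_x^1e^{-ck(r)}\frac{dr}r\ge N\exp\Big(-c\,\frac{\Phi(x)-\Phi(1)}N\Big).$$
So \eqref{eq:test} holds as soon as
\begin{equation}\label{eq:growth}
\liminf_{x\to0}\frac{\Phi(x)}{\log(1/x)\,\log\log(1/x)}=0 .
\end{equation}

\begin{Coro}\label{cor:growth}
An admissible $f$ has the uniqueness property in each of the following cases:
$$\lim_{y\to\infty}\frac{\log y}{y}\log|f(y)|=+\infty;\qquad\text{{\rm(S)} holds and }\ \lim_{y\to\infty}\frac{\log\log y}{\log y}\log\frac{|f(y)|}y=+\infty .$$
Both statements become false if $+\infty$ is replaced by any $M\in(0,\infty)$, the second even for concave~$f$.
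\end{Coro}
\begin{proof}
Put $v=y$ if $\iota=0$ and $v=\log y$ if $\iota=1$. The hypothesis gives $G(y)\le e^{-Mv/\log v}$ for every $M$ and large $y$. Hence $\Phi(x)/\log\Phi(x)=o(\log(1/x))$, and \eqref{eq:growth} holds.

Now let $h(y)=e^{Mv/\log v}$ for large $y$. Then $k(x)\sim M^{-1}\log\log(1/x)$, and \eqref{eq:test} fails for $c>M$. Propositions \ref{prop:T0} and \ref{prop:T1} below give counterexamples $\wt f$ with $|\wt f|\asymp|f|$.
\end{proof}

\begin{itemize}
\item {\it Exponential case.} If $|f(y)|\ge e^{\eps y}$ for some $\eps>0$ and large $y$, uniqueness holds with no condition on the shape of $f$.
\item {\it Condition} (C2). Since $(G^{-\delta})''=\delta G^{-\delta-2}g^{-2}(1+\delta-g'G)$, (C2) means that $g'G$ is bounded near $+\infty$. Equivalently, $x\phi''(x)/|\phi'(x)|$ is bounded near $0$. Then $\log\phi(x)=O(\log(1/x))$, and \eqref{T1} follows from \eqref{eq:growth}.
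\item {\it Power case.} For $f(y)=-y|y|^q$, \eqref{T1} holds and \eqref{T0} fails. Proposition \ref{prop:T0} gives non-uniqueness for a function $\wt f\sim f$, with $\eta$ as close to a constant as we wish. Near $+\infty$ we have $\wt f=f\circ\pi$, with $\pi(y)-y$ and $\pi'$ bounded, so $\wt f$ satisfies (C2). Thus (C1) cannot be omitted from Theorem \ref{thm:H}, and uniqueness does fail in the non-concave setting of \cite[Section 4.2]{GP}.
\item {\it Logarithmic case.} The function $f(y)=-(1+y)\log^q(1+y)$, $y\ge0$, $q>1$, satisfies (C1). By Theorem \ref{thm:ratio} it lacks the uniqueness property. So (C2) cannot be omitted either.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}: sufficiency}

Let $Y$ and $Y'$ be two solutions. We consider only times so close to $T$ that $\phi(bs)\ge y_\star$. The key point is that a bound on $(Y'-Y)/Y^\iota$ improves by a definite amount when one moves backward in time.

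\begin{Lem}\label{lem:gain}
Let $t_0<t_1<T$, $\delta>0$ and $z\in[y_\star,\phi(b(T-t_1))]$. Put
$$K=b\,h(z)(T-t_0),\qquad\chi(y)=\Big(1-\frac{h(y)}{h(z)}\Big)^+,\qquad\psi(y)=\int_y^\infty\chi(r)dr .$$
If $Y'_{t_1}\le Y_{t_1}+\delta Y_{t_1}^\iota$, then
$$Y'_{t_0}\le Y_{t_0}+\delta Y_{t_0}^\iota-(1\wedge\delta)\,e^{-2K(1+1/\delta)}\,\psi(Y_{t_0}).$$
\end{Lem}
\begin{proof}
On $[y_\star,\infty)$, $\psi$ is convex with locally Lipschitz derivative, and it vanishes beyond $z$. If $t\in[t_0,t_1]$ and $Y_t<z$, then by \eqref{eq:apriori}
$$\int_{Y_t}^z\frac{dr}{r^\iota}\le h(z)G(Y_t)\le K .$$
In both cases this gives $\psi(Y_t)\le e^KY_t^\iota$. Define
$$\nu=bh(z)\Big(1+\frac2\delta\Big),\quad\eps(t)=(1\wedge\delta)e^{-K-\nu(t_1-t)},\quad N=\eps\,\psi(Y),\quad X=Y+\delta Y^\iota-N .$$
Then $X\ge Y$, and $X_{t_1}\ge Y'_{t_1}$ because $Y_{t_1}\ge z$. Also $\eps(t_0)\ge(1\wedge\delta)e^{-2K(1+1/\delta)}$. It remains to show that $X$ is a supersolution.

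By convexity of $\psi$, the drift of $X$ is at most
$$\gamma\big[(1+\iota\delta)g(Y)+\eps\,\chi(Y)g(Y)\big]-\nu N .$$
We have
\begin{align*}
(1+\iota\delta)g(Y)&=g(X)-X^\iota\big(h(X)-h(Y)\big)+\iota\,h(Y)N,\\
\chi(Y)g(Y)&\le Y^\iota\big(h(z)-h(Y)\big)^+\le X^\iota\big(h(X)-h(Y)\big)+h(z)Y^\iota\chi(X),\\
\delta Y^\iota\chi(X)&=(X-Y+N)\chi(X)\le\psi(Y)+N\le2\psi(Y).
\end{align*}
Since $\eps\le1$ and $h(Y)N\le h(z)N$, the bracket is at most $g(X)+h(z)(1+2/\delta)N$. So the drift of $X$ is at most $\gamma g(X)$.
\end{proof}

\begin{Prop}\label{prop:uniq}
Under \eqref{eq:test}, $Y=Y'$.
\end{Prop}
\begin{proof}
For large $n$ put
$$y_n=\phi(2^{-n}),\quad k_n=2^{-n}h(y_n),\quad t_n=T-\frac{2^{-n}}a,\quad\delta_n=\Big\|\frac{(Y'_{t_n}-Y_{t_n})^+}{Y_{t_n}^\iota}\Big\|_\infty .$$
Since $k\ge k_n/2$ on $[2^{-n-1},2^{-n}]$, we have $\sum_ne^{-ck_n}=\infty$ for every $c>0$. At time $t_n$ both solutions lie in $[\phi(2^{-n}/\theta),y_n]$, and $\Phi(2^{-n})-\Phi(2^{-n}/\theta)\le k_n/\theta$. Therefore
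\begin{equation}\label{eq:deltabound}
1+\delta_n\le e^{k_n/\theta}.
\end{equation}
By Lemma \ref{lem:gain}, $(\delta_n)$ is non-decreasing. Suppose that $\delta_{n_0}>0$. By \eqref{eq:deltabound}, there is $k_\star>0$ such that $k_n\ge k_\star$ for $n\ge n_0$.

The set $\cN=\{n>n_0:\ k_{n+1}\ge\frac34k_n\}$ is then infinite. If $n>n_0$ and $m$ is the first element of $\cN$ with $m\ge n$, then $k_n\ge(4/3)^{m-n}k_m\ge k_m+(m-n)k_\star/3$. Summing a geometric series, we get
\begin{equation}\label{eq:series}
\sum_{n\in\cN}e^{-ck_n}=\infty\quad\text{for every }c>0 .
\end{equation}

Fix an integer $p$ with $2^{p-1}\ge1/\theta$. For $n\in\cN$ there is $z\in[y_n,y_{n+1}]$ with $h(z)=\frac32h(y_n)$, and $z\le\phi(b(T-t_{n+p}))$. We apply Lemma \ref{lem:gain} on $[t_{n-1},t_{n+p}]$, with $\delta=\delta_{n+p}\ge\delta_{n_0}$ and $K=3k_n/\theta$. Since $\chi\ge1/3$ on $[y_{n-1},y_n]$ and $Y_{t_{n-1}}\le y_{n-1}$,
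$$\frac{\psi(Y_{t_{n-1}})}{Y_{t_{n-1}}^\iota}\ge\frac{y_n-y_{n-1}}{3y_{n-1}^\iota}\ge\frac{2^{-n}h(y_{n-1})}3\ge\frac{k_\star}6 .$$
As $\delta_{n-1}>0$, we obtain $\delta_{n+p}\ge\delta_{n-1}+C^{-1}e^{-Ck_n}$, with $C\ge1$ independent of $n$. Together with \eqref{eq:deltabound}, this yields
$$\frac1{1+\delta_{n-1}}-\frac1{1+\delta_{n+p}}\ge\frac1{2C}\,e^{-(C+2/\theta)k_n},\qquad n\in\cN .$$
The sum of the left-hand sides is at most $p+1$, which contradicts \eqref{eq:series}. So $\delta_n=0$ for all large $n$, and $Y'\le Y$ by comparison. We conclude by symmetry.
\end{proof}

Finally, \eqref{eq:test} depends only on the blow-up rate. Indeed, if $\Phi(Cx)\le\wt\Phi(x)\le\Phi(x/C)$ and both functions are convex near $0$, then
$$\wt k(x)\le2\big(\wt\Phi(x/2)-\wt\Phi(x)\big)\le2\Big(\Phi\Big(\frac x{2C}\Big)-\Phi(Cx)\Big)\le4C^2\,k\Big(\frac x{2C}\Big).$$
This proves the sufficiency of \eqref{T0}, and (a)$\Rightarrow$(b). A concave admissible function satisfies (S), so (b)$\Rightarrow$(c).

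\subsection{Proof of Theorem \ref{thm:main}: necessity}

The idea is the same in both cases. We replace $h$ by a staircase-like function, and we choose $\eta$ so that one solution spends almost no time on the steep parts. The generator then hardly distinguishes this solution from a neighbouring one.

\begin{Prop}\label{prop:T0}
Assume that \eqref{T0} fails, and let $0<\etamin<\etamax$ be arbitrary. For all small $\eps>0$ there are an admissible $\wt f$ and a process $\eta$ with values in $[\etamin,\etamax]$ such that \eqref{eq:BSDE} with $\wt f$ has at least two solutions, $\wt G/G\to1$ at $+\infty$, and $f(y+\eps)\le\wt f(y)\le f(y-\eps)$ for $y\ge2$.
\end{Prop}
\begin{proof}
{\it Step 1: the generator.} Put $K=gG=k\circ G$. The change of variable $x=G(y)$ gives $\int^\infty e^{-cK}K^{-1}dy<\infty$ for some $c$, hence $\int^\infty e^{-(c+1)K}dy<\infty$. Since $K'\ge-1$, it follows that $K\to\infty$. Consequently $G(y+2)/G(y)\to1$.

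Fix $a<a_1<a_2<a_3<b$ and $\rho>0$ with $1-5\rho>a/a_1$. Put $c_0=2(c+1)$ and $\kappa=c_0/(1-a_2/a_3)$. Let $\eps\le1$ satisfy $be^{-2\kappa\eps}\ge a_3$. Take a smooth non-decreasing $\pi$ with $\pi(y+\eps)=\pi(y)+\eps$ and $\pi=0$ on $[0,(1-\rho)\eps]$. Let $\wt f$ be admissible and equal to $f\circ\pi$ on $[2,\infty)$. Since $|\pi(y)-y|\le\eps$, we have $\wt G/G\to1$, and $\wt K(y)\ge K(y-1)/2$ for large $y$.

From now on we work with $\wt f$ and drop the tildes. Thus $K\to\infty$ and $\int^\infty e^{-c_0K}dy<\infty$. Put
$$\delta=\rho\eps,\qquad S=\eps\big(\bZ+[\rho,1-3\rho]\big),\qquad S'=\eps\big(\bZ+[0,1-2\rho]\big).$$
Then $g(y+\delta)=g(y)$ for $y\in S'$, $y\ge2$. Let $\beta$ be smooth, $\eps$-periodic and supported in $S$, with values in $[0,1]$ and mean $1-5\rho$. As $1/g$ is non-increasing, for large $y$ we have
\begin{equation}\label{eq:Ghat}
G(y)\ge\widehat G(y):=\int_y^\infty\frac{\beta(r)}{g(r)}dr\ge(1-5\rho)\,G(y+\eps)\ge\frac a{a_1}G(y).
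\end{equation}

{\it Step 2: a first solution.} Let $\Gamma:\bR\to[a,b]$ be Lipschitz, equal to $a$ on $(-\infty,a_1]$ and to $b$ on $[a_2,\infty)$. Let $\sigma$ be a smooth function vanishing on $S$, to be chosen later. For $t_0$ close to $T$, solve
$$dY_t=\gamma_tg(Y_t)dt+\sigma(Y_t)dW^1_t,\qquad\gamma_t=\Gamma\big(G(Y_t)/s\big),\qquad Y_{t_0}=\phi(a_1(T-t_0)),$$
up to the first time $\tau$ at which $Y$ meets $\ell(t)=\phi(a_3s)$. We set $\tau=T$ if there is no such time.

Since $\sigma$ vanishes on the support of $\beta$, the process $\widehat G(Y_t)-as$ is $C^1$, with derivative $a-\gamma_t\beta(Y_t)$. By \eqref{eq:Ghat} it is non-negative at $t_0$, and $\gamma_t=a$ whenever it is negative. So it stays non-negative. Hence $Y_t\le\phi(as)$, and there is no explosion before $T$.

Put $\gamma=a_3$, $Y=\ell$ after $\tau$, and $\gamma=a_1$, $Y_t=\phi(a_1s)$ before $t_0$. Then $Y$ solves \eqref{eq:BSDE} with $\eta=1/\gamma$.

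{\it Step 3: $\bP(\tau<T)$ is small.} Define
$$\varpi(y)=\frac1{1-5\rho}\int_0^y\beta(r)dr,\qquad\psi(y)=\kappa\int_y^\infty e^{-\kappa\varpi(r)}dr,\qquad\Xi=e^{\kappa\ell}\psi(Y).$$
Since $|\varpi(y)-y|\le\eps$, we have $e^{-\kappa\eps}\le e^{\kappa y}\psi(y)\le e^{\kappa\eps}$ and $-\psi'\ge\kappa e^{-2\kappa\eps}\psi$. Also $\sigma\psi''=0$. So on $[t_0,\tau)$ the drift of $\Xi$ is at most
$$\kappa\,\Xi\,\big(a_3g(\ell)-e^{-2\kappa\eps}\gamma g(Y)\big).$$
If $G(Y)\ge a_2s$, then $\gamma=b$ and this is non-positive. Otherwise, and in particular at $t_0$,
$$Y-\ell\ge g(\ell)\big(G(\ell)-G(Y)\big)\ge(1-a_2/a_3)K(\ell),$$
so that $\Xi\le e^{\kappa\eps}e^{-c_0K(\ell)}$. Since $\dot\ell=a_3g(\ell)$, and $\Xi_\tau\ge e^{-\kappa\eps}$ on $\{\tau<T\}$, we get
$$\bP(\tau<T)\le e^{2\kappa\eps}\Big(e^{-c_0K(\ell(t_0))}+\kappa\int_{\ell(t_0)}^\infty e^{-c_0K(y)}dy\Big).$$
This bound does not depend on $\sigma$. We fix $t_0$ so that it is at most $1/2$.

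{\it Step 4: a second solution.} For $j\in\mathbb N$, choose $t_j'\in(t_0,T)$ with $\ell(t_j')>j+1$. On $[t_0,t_j']$, $Y$ and its drift are bounded independently of $\sigma$, and so is its martingale part. Thus $\bE\int_{t_0}^{\tau\wedge t_j'}\sigma(Y_t)^2dt\le C_j$, with $C_j$ independent of $\sigma$. Now $S$ is at positive distance from the complement of $S'$. We can therefore take $\sigma$ so large on each $[j,j+1]\setminus S'$ that
$$b\,\bE\int_{t_0}^\tau\big(g(Y_t+\delta)-g(Y_t)\big)dt\le\frac\delta4 .$$
The process $X_t=Y_t+\delta\,\bP(\tau=T|\cF_t)$ equals $Y$ after $\tau$, and its drift error is $e=\gamma(g(Y)-g(X))$. So $\bE\int_{t_0}^T|e_t|dt\le\delta/4$. Lemma \ref{lem:correct} gives a solution $Y'$ with $\bE Y'_{t_0}\ge Y_{t_0}+\delta/2-\delta/4$.
\end{proof}

\begin{Prop}\label{prop:T1}
Assume that {\rm(S)} holds and \eqref{T1} fails. There are a smooth concave admissible $\wt f$ with the same blow-up rate as $f$, and a process $\eta$ with two values and at most one jump, such that \eqref{eq:BSDE} with $\wt f$ has at least two solutions. If $k(x/2)/k(x)$ is bounded near $0$, then $|\wt f|\asymp|f|$ near $+\infty$.
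\end{Prop}
\begin{proof}
{\it Step 1: the generator.} Let the integral in \eqref{eq:test} be finite for $c$. Put
$$x_n=e^{-2cn},\quad y_n=\phi(x_n),\quad L_n=\log\frac{y_{n+1}}{y_n}=\int_{x_{n+1}}^{x_n}k(x)\frac{dx}x,\quad\alpha_n=\frac{L_n}{x_n}.$$
Jensen's inequality gives $e^{-L_n/2}\le\frac1{2c}\int_{x_{n+1}}^{x_n}e^{-ck(x)}dx/x$, so $\sum_ne^{-L_n/2}<\infty$. Moreover $\alpha_n/(1-e^{-2c})$ is the mean of $h\circ\phi$ on $[x_{n+1},x_n]$. Choose $n_0$ so that $y_{n_0}\ge y_\star$ and $L_n\ge4$ for $n\ge n_0$. Then $(\alpha_n)_{n\ge n_0}$ is non-decreasing.

Define $\wt g=-\wt f$ by $\wt g(0)=0$, with $\wt g'$ smooth, non-decreasing, equal to $\alpha_{n_0}$ on $(-\infty,y_{n_0+1}]$ and to $\alpha_n$ on $[2y_n,y_{n+1}]$ for $n>n_0$. For $n>n_0$ and $y\in[y_n,y_{n+1}]$,
\begin{equation}\label{eq:gtilde}
\tfrac12\alpha_{n-1}y_n+\alpha_n(y-2y_n)^+\le\wt g(y)\le\alpha_ny .
\end{equation}
Since $\alpha_n/\alpha_{n-1}\le e^{2c}L_n$, it follows that
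$$x_n\le\int_{y_n}^{y_{n+1}}\frac{dy}{\wt g(y)}\le\frac2{\alpha_{n-1}}+\frac1{\alpha_n}\log\Big(1+2e^{L_n}\frac{\alpha_n}{\alpha_{n-1}}\Big)\le Cx_n .$$
So $\wt f$ is admissible and $\wt G\asymp G$. On $[y_n,y_{n+1}]$ the non-decreasing function $\wt g(y)/y$ lies between $\alpha_{n-1}/2$ and $\alpha_n$. If $k(x/2)/k(x)$ is bounded, so is $h(y_{n+1})/h(y_n)$, and then $\wt g\asymp g$.

{\it Step 2: a solution of \eqref{eq:jumpODE}.} Put
$$S_n=\big[e^{L_n/2}y_n,\ y_{n+1}/2\big],\qquad\Delta(y)=\frac{\wt g(2y)-2\wt g(y)}{y\,\wt g(y)}\ge0 .$$
By \eqref{eq:gtilde}, $\Delta(y)\le8y_n/y^2$ on $S_n$, and
$$\int_{S_n}\Delta(y)dy\le8e^{-L_n/2},\qquad\int_{S_n}\frac{dy}{\wt g(y)}\ge\frac{x_n}4 .$$
Hence there is a continuous $\beta$ with values in $(0,1]$, equal to $1$ on each $S_n$, such that $\int^\infty\beta\Delta\,dy<\infty$. For $t$ near $T$, define $y(t)$ by $\int_{y(t)}^\infty\beta/\wt g=s$. Thus $\dot y=\wt g(y)/\beta(y)$.

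If $y(t)\in[y_n,y_{n+1}]$, then $s\ge x_{n+1}/4$. So, for a large constant $b>1$,
$$\ell(t):=\wt\phi(bs)\le y_{n-1}\le y(t)/2 .$$
Put $\mu=(\dot y-\wt g(y))/(y-\ell)\in[0,2\dot y/y]$. Then $y$ solves \eqref{eq:jumpODE} for $\wt g$, with $a=1$ and $\zeta=b-1$.

{\it Step 3: a second solution.} The function $(1+D)y$ solves the same ODE if and only if
$$\dot D=\frac{\wt g((1+D)y)-(1+D)\wt g(y)}y+\mu D\frac\ell y .$$
By convexity, the first term is non-decreasing in $D\ge0$. So, as long as $0\le D\le1$,
$$0\le\dot D\le\Big(\beta(y)\Delta(y)+\frac{2\ell}{y^2}\Big)\dot y .$$
The right-hand side is integrable up to $T$, because $\sum_ny_{n-1}/y_n<\infty$. For $t_0$ close to $T$, the solution with $D(t_0)=1/2$ therefore stays in $[1/2,1]$ on $[t_0,T)$. Lemma \ref{lem:jump} concludes.
\end{proof}

Propositions \ref{prop:T0} and \ref{prop:T1} complete the proof of Theorem \ref{thm:main}.

\subsection{Asymptotic behaviour}

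We now prove Theorem \ref{thm:H}, for general $\lambda$. Since (C1) implies (S) and (C2) implies \eqref{T1}, the solution $Y$ is unique. Let $H\ge0$ solve \eqref{eq:H} with the stated integrability. Then $\sup H\in L^1$, so $\phi(A)-\phi'(A)H$ solves \eqref{eq:BSDE} by Lemma \ref{lem:apriori}. Hence there is at most one such $H$.

Conversely, define $H$ on $[0,T)$ by \eqref{eq:expansion}, and $H_T=0$. By \eqref{eq:apriori}, $H\ge0$, and $Z^H$ is square integrable on each $[0,t]$ with $t<T$. By (C2) there is a constant $K$ such that $x\phi''(x)\le K|\phi'(x)|$ on $(0,bT]$. Therefore
\begin{equation}\label{eq:doubling}
|\phi'(\rho x)|\le\rho^{-K}|\phi'(x)|,\qquad0<\rho\le1,\quad0<x\le bT .
\end{equation}
For small $s$ we have $\phi(as/2)-\phi(as)\ge\frac{as}2g(\phi(as))\ge\|\lambda\|s$. So \eqref{eq:apriori} gives $Y\le\phi(\rho A)$ on $[0,T)$ for a constant $\rho\in(0,1)$. By \eqref{eq:doubling}, $H\le\rho^{-K}A\le Cs$ and $g(Y)\le\rho^{-K}|\phi'(A)|$. It follows that
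\begin{equation}\label{eq:FH}
|F^H(t,H_t,Z^H_t)|\le C\Big(1+\omega(A_t)|Z^A_t|^2+\frac{|Z^A_t||Z^H_t|}{s}\Big),\qquad\omega(x)=\frac1x+x\Big|\frac{\phi'''(x)}{\phi'(x)}\Big| .
\end{equation}
By (C1), $\phi'''\le0$. Hence
$$\int_{x/2}^xr^2\Big|\frac{\phi'''(r)}{\phi'(r)}\Big|dr\le\frac{x^2\phi''(x/2)}{|\phi'(x)|}\le Cx,$$
and $x\omega(x)$ is integrable on $(0,bT]$. Let $L^x$ be the local time of $A$ at $x>0$. Since $A$ is a bounded supermartingale with $A_T=0$, Tanaka's formula for $(x-A)^+$ gives $\bE L^x_T\le2x$. By the occupation times formula,
\begin{equation}\label{eq:occ}
\bE\int_0^T\omega(A_t)|Z^A_t|^2dt\le2\int_0^{bT}x\,\omega(x)dx<\infty .
\end{equation}

Put $I_t=\bE\int_0^t|Z^H_r|^2(T-r)^{-1}dr$. We apply It\^o's formula to $H_t^2/(T-t)$, and use $H\le Cs$, \eqref{eq:FH}, \eqref{eq:occ} and the Cauchy--Schwarz inequality:
$$I_t\le C+C\,\bE\int_0^t|F^H(r,H_r,Z^H_r)|dr\le C+C\sqrt{I_t}.$$
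So $I_t$ is bounded. Thus $Z^H$ is square integrable and $F^H(\cdot,H,Z^H)$ is integrable on $\Omega\times[0,T]$. Since $H_t\to0$ at $T$, we obtain \eqref{eq:H}. This proves Theorem \ref{thm:H}.

\section{Some extensions}\label{sec:ext}

\subsection{Regular generators: the critical ratio $\etamax/\etamin$}

Theorem \ref{thm:main} deals with all generators having a given blow-up rate. We now fix one generator and one pair of bounds. Put $m(u)=e^{-u}|f(e^u)|$. This function is convex near $+\infty$ in the logarithmic, power, exponential and normal examples of \cite[Section 3.1]{GP}.

\begin{Thm}\label{thm:ratio}
Let $f$ be admissible, with $m$ convex near $+\infty$. Fix $0<\etamin<\etamax$ and $\theta=\etamin/\etamax$. The following assertions are equivalent.
\begin{enumerate}
\item The BSDE \eqref{eq:BSDE} has a unique solution for every $(\eta,\lambda)$ satisfying {\rm(A1)} with these bounds.
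\item There is no half-line $[u_1,\infty)$ on which the following ODE has a positive solution:
\begin{equation}\label{eq:R}
R'(u)=\theta\Big(\frac{m(u+R(u))}{m(u)}-1\Big).
\end{equation}
\end{enumerate}
If $um'(u)/m(u)$ has a limit in $[1,+\infty]$, they are also equivalent to
\begin{equation}\label{eq:ratio}
\int^\infty\Big(\frac{|f(y)|}y\Big)^{\etamin/\etamax}\frac{dy}{y\log^2y}=+\infty .
\end{equation}
For $f(y)=-(1+y)\log^q(1+y)$ with $q>1$, they hold if and only if $\etamax\le q\etamin$.
\end{Thm}
\begin{proof}
Since $m$ is convex and $\int^\infty du/m(u)<\infty$, we have $m'\to\infty$. For large $u\ge v$, convexity gives $um'(u)-m(u)\ge vm'(u)-m(v)$, so $um'(u)\ge m(u)$ eventually. Thus, for large $u$ and all $R\ge0$,
\begin{equation}\label{eq:mlower}
\frac{m(u+R)}{m(u)}-1\ge\frac Ru .
\end{equation}
Put $\ell(t)=\phi(bs)$ and use $u=\log\ell(t)$ as a new time, so that $\dot u=b\,m(u)$. We consider only large values of $u$.

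Suppose that there are two solutions $Y\neq Y'$. Let $\rho(u)$ be the essential supremum of $\log(Y'_t/Y_t)$. It is locally bounded by \eqref{eq:apriori}. By comparison, after exchanging $Y$ and $Y'$ if needed, $\rho(u_1)>0$ for some large $u_1$. Let $R$ be the maximal solution of \eqref{eq:R} to the right of $u_1$ with $R(u_1)=\rho(u_1)/2$. It is increasing. Since $V=\log Y\ge u$ and $m$ is convex and increasing, the drift of $e^{R(u)}Y$ is
$$e^RY\big[\gamma m(V)+a\big(m(u+R)-m(u)\big)\big]\le\gamma e^RY\,m(V+R)=\gamma g(e^RY).$$
So $e^RY$ is a supersolution. If $R(u)\ge\rho(u)$ for some $u>u_1$, comparison would give $R(u_1)\ge\rho(u_1)$. Hence $R<\rho$, and $R$ exists on $[u_1,\infty)$.

Conversely, let $R_\star$ be a positive solution of \eqref{eq:R} on a half-line. By \eqref{eq:mlower}, $R_\star(u)\ge u^\theta/C$. In Lemma \ref{lem:jump} take $\zeta=b-a$ and $\mu=\dot u-am(u)$. With $y=e^{u+R}$, Equation \eqref{eq:jumpODE} becomes
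\begin{equation}\label{eq:R2}
R'=\theta\Big(\frac{m(u+R)}{m(u)}-1\Big)-(1-\theta)e^{-R}.
\end{equation}
For large $u$, $R_\star$ is an upper barrier for this ODE, and $2\log u<R_\star(u)$ is a lower barrier by \eqref{eq:mlower}. All solutions which start between the barriers are global and positive. Lemma \ref{lem:jump} then gives non-uniqueness.

The equivalence with \eqref{eq:ratio} is Lemma \ref{lem:ODE} in the appendix. In the logarithmic example, $m(u)\sim u^q$ and $um'(u)/m(u)\to q$, so \eqref{eq:ratio} means $q\theta\ge1$.
\end{proof}

\subsection{It\^o coefficient}

Regularity of $\eta$ lowers the growth needed for uniqueness, but it does not remove the obstruction.

\begin{Thm}\label{thm:ito}
\begin{enumerate}
\item Assume {\rm(A1)--(A3)} and {\rm(H)}. If $\int^\infty y\,dy/|f(y)|<\infty$, then \eqref{eq:BSDE} has a unique solution, and $Y_t-\phi(A_t)\to0$ in $L^\infty$ as $t\to T$. If {\rm(S)} holds and $\int^\infty\log^2y\,dy/|f(y)|<\infty$, then \eqref{eq:BSDE} has a unique solution, and $Y_t/\phi(A_t)\to1$ in $L^\infty$.
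\item For every $p\in(1,2)$ there are an admissible $f$ with $|f(y)|\asymp y^p$ near $+\infty$ and a stopping time $\tau$ such that uniqueness fails for $1/\eta_t=1+(t-\tau)^+$.
\item Uniqueness also fails for a coefficient of this form if $f(y)=-y\log y\,(\log\log y)^{3/2}$ for large $y$. Such an admissible $f$ can be chosen smooth and concave on $\bR$.
\end{enumerate}
\end{Thm}
\begin{proof}
{\it Part 1.} By Lemma \ref{lem:correct} and Corollary \ref{cor:lambda}, we may take $\lambda=0$. Let $\iota=0$ in the first case and $\iota=1$ in the second. The hypothesis means that $\Phi^{1+\iota}$ is integrable at $0$. Fix a small $x_0$, so that $\phi(x_0)\ge y_\star\vee1$. On $(0,x_0]$ we then have $x|\Phi'(x)|\le2\Phi(x/2)$, and so $\int_0^{x_0}x^2\Phi''(x)dx\le2\int_0^{x_0}x|\Phi'(x)|dx<\infty$.

Let $L>0$ bound the coefficients of $\gamma$. For $t_1<T$ and small $r=t_1-t>0$, put $B_t=\gamma_tr-Lr^2$. Then $ar/2\le B\le x_0$, the drift of $B$ lies in $[-\gamma,-a/2]$, and $d\langle B\rangle\le a\nu B^2dt$ with $\nu=4L^2/a^3$. Define $w$ by
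$$w(0)=0,\qquad w'(x)=\int_x^{x_0}\Phi''(z)\exp\Big(\frac1{\nu z}-\frac1{\nu x}\Big)dz .$$
This is legitimate, since Fubini's theorem gives $\int_0^{x_0}w'\le\nu\int_0^{x_0}z^2\Phi''(z)dz$. We have $0\le w'\le|\Phi'|$, and $\Psi=\Phi+w$ satisfies $\nu x^2\Psi''=w'$. So the drift of $\Psi(B)$ is at most
$$\gamma|\Phi'(B)|-\frac a2w'(B)+\frac{a\nu}2B^2\Psi''(B)=\gamma\,h(\phi(B)).$$
If $\iota=0$, $\Psi(B)$ is therefore a supersolution. If $\iota=1$, we note that $\frac12d\langle\Psi(B)\rangle\le2a\nu\,\Phi(ar/4)^2dt$, so that
$$\exp\Big(\Psi(B)+2a\nu\int_0^r\Phi(av/4)^2dv\Big)$$
is a supersolution. In both cases the supersolution explodes at $t_1$. We compare it with a solution $Y$ and let $t_1\to T$. Uniformly on $\Omega$ as $t\to T$, this gives
$$\Phi(A_t)\le\Phi(G(Y_t))\le\Phi(\gamma_ts-Ls^2)+o(1).$$
Since $A_t\le\gamma_ts+Ls^2/2$, the two bounds differ by at most $Cs\,\Phi(as/4)+o(1)=o(1)$. This proves the stated limits. For two solutions, it follows that $\|(Y'_t-Y_t)^+/Y_t^\iota\|_\infty\to0$. This quantity is non-decreasing near $T$ by Lemma \ref{lem:gain}, so uniqueness follows.

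\smallskip
In Parts 2 and 3 we use Lemma \ref{lem:jump} with $a=1$ and $\zeta(r)=r$. Thus $G(\ell(t))=s+s^2/2$.

{\it Part 2.} Take $f$ admissible with $g=2^{np}$ on $[2^n+1,2^{n+1}]$ for $n\ge2$. Let $\beta$ be continuous with values in $(0,1]$, equal to $2^{-n}$ on $[2^n-1,2^n+1]$ for $n\ge3$, and equal to $1$ outside the intervals $[2^n-2,2^n+2]$. Define $y(t)$ by $\int_{y(t)}^\infty\beta/g=s$. Then $s\asymp y^{1-p}$, and $0\le G(y)-s\le Cy^{-p}=o(s^2)$ because $p<2$. Near $T$ we deduce that $\ell\asymp y$ and
$$y-\ell\ge g(\ell)\big(G(\ell)-G(y)\big)\ge y^{2-p}/C .$$
The function $y$ solves \eqref{eq:jumpODE} with $\mu=(1-\beta(y))\dot y/(y-\ell)$, and
$$\int^T\mu\,dt\le C\sum_n2^{-n(2-p)}<\infty,\qquad\int^T\big(g(y+1)-g(y)\big)dt\le C\sum_n2^{-n}<\infty .$$
Now $y+D$ solves \eqref{eq:jumpODE} if $\dot D=g(y+D)-g(y)+\mu D$. Started from $1/2$ close enough to $T$, $D$ stays in $[1/2,1]$. So Lemma \ref{lem:jump} applies.

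{\it Part 3.} For large $y$, $g$ is convex and $g'(y)>g(y)/y$, so a smooth concave admissible extension of $f$ exists. Here $m(u)=u(\log u)^{3/2}$. With $u=\log\ell(t)$, we have $\dot u=(1+s)m(u)$ and $s\sim2(\log u)^{-1/2}$. Take $\mu=s\,m(u)$. With $y=e^{u+R}$, Equation \eqref{eq:jumpODE} becomes \eqref{eq:R2}, with $\theta$ replaced by $1/(1+s)$. For $R_\star(u)=u/\log u$, both $R_\star'$ and $m(u+R_\star)/m(u)-1$ are of the form
$$\frac1{\log u}\Big(1+O\Big(\frac1{\log u}\Big)\Big).$$
Since $s\log u\to\infty$, $R_\star$ is an upper barrier for large $u$. As before, $2\log u$ is a lower barrier, and Lemma \ref{lem:jump} applies.
\end{proof}

\section{Summary}

Under (A1)--(A3), the picture is as follows.
\begin{itemize}
\item Uniqueness can fail, even if $f$ is smooth and concave and $\eta$ has Lipschitz paths.
\item The blow-up rates which guarantee uniqueness for all bounded coefficients are exactly those satisfying \eqref{T0} for monotone generators, and \eqref{T1} for concave ones.
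\item The correspondence \eqref{eq:expansion} between $Y$ and a non-negative $H$ needs only (C1) and (C2).
\item For a regular generator, \eqref{eq:ratio} gives the exact range of ratios $\etamax/\etamin$ with uniqueness.
\end{itemize}
Two questions are not settled here. First, we have no explicit criterion for an individual irregular $f$ whose blow-up rate fails the relevant test. Second, under (H), we do not decide the case of non-concave $f$ with $|f(y)|\asymp y^2$, nor whether the power $\log^2y$ in Theorem \ref{thm:ito} is optimal.

\section{Appendix}

\begin{Lem}\label{lem:ODE}
In the setting of Theorem \ref{thm:ratio}, assume that $um'(u)/m(u)\to q\in[1,+\infty]$. Then \eqref{eq:R} has a positive solution on some half-line if and only if $\int^\infty m(u)^\theta u^{-2}du<\infty$.
\end{Lem}
\begin{proof}
Below, $U$ runs over large powers of $2$. Since $m$ is increasing, the integral is finite if and only if $\sum_Um(U)^\theta/U<\infty$. For a positive solution $R$, put $P=R/m^\theta$. Then
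$$(\log P)'=\theta\,\frac{m(u+R)-m(u)-Rm'(u)}{R\,m(u)},$$
and convexity gives
\begin{equation}\label{eq:P}
0\le\frac\theta2\cdot\frac{m'(u+R/2)-m'(u)}{m(u)}\le(\log P)'\le\frac{m'(u+R)-m'(u)}{m(u)} .
\end{equation}
If $q<\infty$, then $m$ and $m'$ are regularly varying with indices $q$ and $q-1$. So, for $1<q<\infty$ and $0<r\le U/2$,
\begin{equation}\label{eq:incr}
\int_U^{2U}\big(m'(u+r)-m'(u)\big)du=\int_0^r\big(m'(2U+v)-m'(U+v)\big)dv\asymp\frac{r\,m(U)}U .
\end{equation}
The upper bound also holds for $q=1$.

Assume that the series converges. Then $m(u)^\theta=o(u)$ and $q<\infty$. As long as $P\le1$, \eqref{eq:P} and \eqref{eq:incr} with $r=m(2U)^\theta$ show that $\log P$ increases by at most $Cm(2U)^\theta/U$ on $[U,2U]$. A solution started with $P=1/2$ far enough to the right therefore keeps $P\le1$, and is global.

Conversely, let $R$ be a positive solution on a half-line. If $q=1$, the series converges because $\theta<1$. Let $q>1$, and put $\mathcal G(u)=\int_u^\infty dv/m(v)$. From $(u+R)'\ge\theta\,m(u+R)/m(u)$ we get $\mathcal G(u+R)\ge\theta\,\mathcal G(u)$. On the other hand, for a fixed $q'\in(1,q)$, we have $\mathcal G(Mu)\le M^{1-q'}\mathcal G(u)$ for large $u$ and all $M\ge1$. Hence $R(u)\le Cu$. As $P$ is non-decreasing, $m(u)^\theta\le Cu$, so $q<\infty$.

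We apply \eqref{eq:P} and \eqref{eq:incr} with $r=\frac12\min(R(U),U)\ge R(U)/C$. This gives $\log(P(2U)/P(U))\ge R(U)/(CU)$. Since $R(U)/U$ is bounded, it follows that
$$\frac1{P(U)}-\frac1{P(2U)}\ge\frac{R(U)}{CU\,P(U)}=\frac{m(U)^\theta}{CU}.$$
The left-hand side telescopes, so the series converges.
\end{proof}

\end{document}
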